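\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[hmargin=2.8cm,vmargin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\les}{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fE}{\mathfrak E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}

\title[Asymptotic stability of viscous stars]{A short proof of the nonlinear asymptotic stability of viscous white dwarfs and polytropes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Luo, Wang and Zeng on the asymptotic stability of viscous stars with a vacuum boundary under spherically symmetric perturbations. The basic energy inequalities are coupled with one ordinary differential equation for the logarithm of the Jacobian. No singular weights or cut-off functions are used, and the estimates close without second spatial derivatives. The proof includes local existence and gives faster decay of the velocity.
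\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A non-rotating star is at rest when its density $\bar\rho$ and its pressure $\bar p=p(\bar\rho)$, as functions of the distance $x$ from the center, satisfy
\begin{equation}\label{eq}
\bar p_x=-x\bar\rho\phi,\qquad \phi(x)=4\pi\mathcal G x^{-3}\int_0^x y^2\bar\rho\,dy,
\end{equation}
where $\mathcal G$ is the gravitational constant. We consider pressure laws with
\begin{equation}\label{p1}
\begin{split}
&p\in C^1([0,\infty))\cap C^2((0,\infty)),\qquad p'>0\ \text{ on }(0,\infty),\\
&\lim_{s\to0+}s^{-4/3}p(s)=0,\qquad \lim_{s\to\infty}s^{-4/3}p(s)\in(0,\infty].
\end{split}
\end{equation}
Every mass below a critical value $M_c\in(0,\infty]$ is then the mass of an equilibrium of finite radius $\bar R$ (cf. \cite{AB,LY,LS}). We fix such an equilibrium. All we use is that $\bar\rho$ is continuous on $[0,\bar R]$, vanishes only at $\bar R$, and solves \eqref{eq}. In particular $\bar\rho$ is decreasing and $C^1$ on $[0,\bar R)$, and $\phi$ lies between two positive constants. The stability assumption is
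\begin{equation}\label{p2}
\Gamma(s):=\frac{sp'(s)}{p(s)}\ge\frac43\ \text{ for }0<s\le\bar\rho(0),\qquad
\bar\gamma:=\lim_{s\to0+}\Gamma(s)\in\Big(\frac43,\infty\Big).
\end{equation}
These conditions hold for \emph{polytropes}, $p(s)=c\,s^\gamma$ with $\gamma>4/3$, and for \emph{white dwarfs}, $p'(s)=c_1s^{2/3}(1+c_2s^{2/3})^{-1/2}$ (cf. \cite{Ch}).

Luo, Wang and Zeng \cite{LWZ} proved that these equilibria are asymptotically stable for the spherically symmetric Navier-Stokes-Poisson equations. The difficulty is that a density perturbation relaxes at a rate comparable to $\bar p$, which vanishes on the surface of the star, while the equations are also singular at the center. In \cite{LWZ} each end of the interval requires its own family of estimates. Our purpose is to show that a single pointwise estimate handles both.

\subsection{Formulation of the problem and main theorems}
The density $\rho$, the radial velocity $u$ and the radius $R(t)$ of the star satisfy
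\begin{equation}\label{euler}
\begin{aligned}
&(r^2\rho)_t+(r^2\rho u)_r=0&&\text{in }(0,R(t)),\\
&\rho(u_t+uu_r)+p(\rho)_r+\frac{4\pi\mathcal G\rho}{r^2}\int_0^r s^2\rho\,ds=\nu\Big(\frac{(r^2u)_r}{r^2}\Big)_r&&\text{in }(0,R(t)),\\
&\rho=0,\quad \mu(u_r-u/r)+\nu_2(u_r+2u/r)=0,\quad \dot R=u&&\text{at }r=R(t),
\end{aligned}
\end{equation}
with $u(0,t)=0$ and initial data $(\rho_0,u_0,R_0)$. Here $\nu_1,\nu_2>0$ are the shear and bulk viscosities, $\mu=4\nu_1/3$ and $\nu=\mu+\nu_2$. Let $i(s)=\int_0^s\tau^{-1}p'(\tau)d\tau$ be the enthalpy. As in \cite{LWZ}, we take $\rho_0$ to have the same mass as $\bar\rho$ and a physical vacuum boundary:
\begin{equation}\label{ini}
\rho_0>0\ \text{ on }[0,R_0),\qquad \rho_0(R_0)=0,\qquad -\infty<(i(\rho_0))_r(R_0)<0.
\end{equation}

For $x\in I=(0,\bar R)$, let $r(x,t)$ be the radius that encloses the mass $4\pi\int_0^xy^2\bar\rho\,dy$, and put
\[
v=r_t,\qquad \lambda=r/x,\qquad J=\lambda^2r_x,\qquad q=\ln J,\qquad \varrho=\bar\rho/J.
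\]
Then $\rho(r(x,t),t)=\varrho(x,t)$, $u(r(x,t),t)=v(x,t)$ and $R(t)=r(\bar R,t)$. Problem \eqref{euler} becomes
\begin{subequations}\label{lag}
\begin{align}
&\bar\rho\lambda^{-2}v_t+p(\varrho)_x-\lambda^{-4}\bar p_x=\nu\Big(\frac{v_x}{r_x}+\frac{2v}{r}\Big)_x\quad\text{in }I,\label{lag-a}\\
&v(0,t)=0,\qquad \mathscr B(\bar R,t)=0,\quad\text{where }\ \mathscr B=\nu\Big(\frac{v_x}{r_x}+\frac{2v}{r}\Big)-3\mu\frac vr,\label{lag-b}\\
&(r,v)|_{t=0}=(r_0,v_0),\qquad v_0=u_0\circ r_0.
\end{align}
\end{subequations}
The functional of \cite{LWZ} is $\fE=\fE_1+\fE_2$, where
\[
\fE_1(t)=\|(r_x-1,v_x)\|_{L^\infty(I)}^2+\|\bar\rho^{1/2}v_t\|_{L^2(I)}^2,\qquad
\fE_2(t)=\|\bar\rho^{-1/2}\bar p\,(\lambda_x,r_{xx})\|_{L^2(I)}^2,
\]
and $v_t(\cdot,0)$ is computed from \eqref{lag-a}. A \emph{solution} is required to satisfy \eqref{lag-a} in the sense of distributions, with $r_x>0$ and with $\fE_1$ and $1/r_x$ bounded on bounded time intervals. The equation then forces $\mathscr B$ to have a limit at $\bar R$. If $\fE_2$ is finite too, \eqref{lag-a} holds almost everywhere.

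\begin{theorem}\label{th1}
Assume \eqref{p1} and \eqref{p2}. Let $\rho_0$ satisfy \eqref{ini} and have the mass of $\bar\rho$, and let $v_0(0)=0$ and $\mathscr B(\bar R,0)=0$. There are constants $\bar\delta,C>0$ such that, if $\fE(0)\le\bar\delta$, then \eqref{lag} has a unique solution on $I\times[0,\infty)$, and $\fE_1(t)\le C\fE_1(0)$. Moreover, $\sup_{t\ge0}\fE(t)$ is finite and tends to zero with $\fE(0)$. If
\begin{equation}\label{p3}
\limsup_{s\to0+}\ s|p''(s)|/p'(s)<\infty,
\end{equation}
then
\begin{equation}\label{lin}
\fE(t)\le C\fE(0),\qquad t\ge0.
\end{equation}
\end{theorem}

Condition \eqref{p3} is also used in \cite{LWZ}, although it is not listed as a hypothesis. It is inferred there from \eqref{p1} and \eqref{p2} by l'H\^opital's rule. That step is valid when $sp''/p'$ is known to have a limit at $0$, as it does for polytropes and white dwarfs, but not in general. We show in Section \ref{s-ex} that \eqref{lin} can fail under \eqref{p1} and \eqref{p2} alone. Every other assertion of the two main theorems of \cite{LWZ} is proved here without \eqref{p3}.

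\begin{theorem}\label{th2}
The solution of Theorem \ref{th1} defines a global solution of \eqref{euler} with $R\in W^{1,\infty}([0,\infty))$. Let $0<\theta<1-1/\bar\gamma$ and $\zeta=1-1/(2\bar\gamma)-\theta/2$. For $x\in I$ and $t\ge0$, with $\rho$ and $u$ evaluated at $(r(x,t),t)$,
\begin{subequations}\label{dec}
\begin{align}
&C^{-1}(R(t)-r)\le i(\rho)\le C(R(t)-r),\label{dec-a}\\
&|\rho/\bar\rho-1|^2+|r_x-1|^2+|r/x-1|^2\le C_\theta\,(1+\bar p(x)t)^{-2\zeta}\,\fE(0),\label{dec-b}\\
&u^2+u_r^2+(u/r)^2\le C_\theta\,(1+t)^{-2\zeta}\,\fE(0),\label{dec-c}\\
&|r-x|^2\le C_\theta\,(1+t)^{-(2-2/\bar\gamma-\theta)}\,\fE(0).\label{dec-d}
\end{align}
\end{subequations}
\end{theorem}

For comparison, \cite{LWZ} gives \eqref{dec-a} and, for $0<\theta\le1-5/(4\bar\gamma)$, bounds the following quantities by a constant times $(1+t)^{-k}\fE(0)$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.15}
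\begin{array}{l|l|l}
\text{quantity}&k&\text{restriction}\\ \hline
|\rho/\bar\rho-1|^2&0&\\
|r_x-1|^2+|r/x-1|^2&2\zeta-1&x\le\bar R-l,\ l>0\text{ fixed}\\
u^2&2\zeta-1/2&\\
u_r^2+(u/r)^2&2\zeta-1&\\
|r-x|^2&2-2/\bar\gamma-3\theta/2&\bar\gamma\le2\\
|r-x|^2&2\zeta-1/2&\bar\gamma>2\\
\bar\rho^{(3\bar\gamma-6)/2}|\rho-\bar\rho|^2&2\zeta-1&\bar\gamma\le2\\
|\rho-\bar\rho|^2&\text{less than }(4-\bar\gamma)/(2\bar\gamma)&2<\bar\gamma<4
\end{array}
\end{equation}
The first six rows are immediate from \eqref{dec}. The last two follow from \eqref{dec-b}, as we check at the start of Section \ref{s-proof}.

\subsection{Review of related results}
Conditional stability of inviscid stars was obtained by variational methods in \cite{Re,LS}. For viscous polytropes, local well-posedness was studied in \cite{Ja}, and instability for $6/5<\gamma<4/3$ was proved in \cite{JT}. Asymptotic stability for $4/3<\gamma<2$ is due to Luo, Xin and Zeng \cite{LXZ}. Their method was extended to the present pressure laws in \cite{LWZ}. It was adapted in \cite{CLW} to linearly stable stars with $6/5<\bar\gamma<2$, which need not satisfy \eqref{p2}, and in \cite{CDWZ} to a one-dimensional model with a Riesz potential.

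In \cite{LWZ} the decay rates come from energy estimates with the singular weight $i(\bar\rho)^{\theta-1}$ and nonlocal multipliers (Lemma 2.3 there). An ordinary differential equation for $\ln r_x$ then bounds $x^{3/2}(r_x-1)$, and the center is reached through localized estimates for $r_{xx}$ and $v_{xx}$ (Lemmas 2.4 and 2.5). Two observations allow us to dispense with the singular weights and the localized estimates.
\begin{enumerate}
\item The equation for $q=\ln J$, unlike the one for $\ln r_x$, has no singular term at the center, and $r/x$ and $r_x$ are recovered from $J$ by averaging over balls. In terms of these averages, the coercivity of the energy is just the Cauchy-Schwarz inequality.
\item The bound for $q$ and the decay of the energy can be proved together. At time $t$ the damping is ineffective only in the layer $\{\bar p\les 1/t\}$, which contributes at most its width times $\sup q^2$.
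\end{enumerate}

We take from \cite{LXZ,LWZ} the Lagrangian formulation, the three multipliers of Lemma \ref{l-en}, the integration of the momentum equation from the boundary, and the use of a damped equation for the derivative of the Jacobian. Reading the integrated momentum equation as an equation for the logarithm of the specific volume is classical in one dimension \cite{KS}; for earlier stabilization results in spherical symmetry see \cite{DZ}. The time-dependent splitting in (2) is an analogue in physical space of Schonbek's Fourier splitting \cite{Sc}.

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s-proof}

Constants $c,C$, and those implied by $\les$ and $\simeq$, depend only on $p$, $\bar\rho$ and the physical constants. A subscript $\theta$ allows dependence on $\theta$ as well. We write $\int$ for the integral over $I$, and $\|\cdot\|$, $\|\cdot\|_\infty$ for the norms of $L^2(I)$, $L^\infty(I)$. Let
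\[
V=\{w\in H^1(I):w(0)=0\},\qquad H=L^2(I,\bar\rho\,dx),\qquad \cW=L^2(0,T;V)\cap H^1(0,T;V^*).
\]
The norm of $V$ is $\|w_x\|$, that of $H$ is $|w|_H$, and $(\cdot,\cdot)_H$ also denotes the duality in the triple $V\subset H\subset V^*$. Recall that $\cW\subset C([0,T];H)$ and that the product rule holds for the $H$-inner product of two elements of $\cW$ \cite[Chapter XVIII]{DL}. We call $v$ \emph{regular} if $v,v_t\in\cW$.

Fix a sufficiently small $\varepsilon_0>0$, independent of $T$ and $\theta$. The theorems follow from two propositions.

\begin{proposition}\label{apriori}
Let $v$ be a regular solution of \eqref{lag} on $[0,T]$ with
\begin{equation}\label{small}
\|r_x-1\|_\infty\le\varepsilon_0,\qquad \|v_x\|_\infty\le1.
\end{equation}
Let $\theta,\zeta$ be as in Theorem \ref{th2}, and put $\Theta=\varrho p'(\varrho)/(\bar\rho p'(\bar\rho))$. Then on $[0,T]$,
\begin{subequations}
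\begin{align}
&q^2+|r_x-1|^2+|\lambda-1|^2\les_\theta(1+\bar pt)^{-2\zeta}\,\fE_1(0),\label{ap-a}\\
&\|v_x\|_\infty^2+|v_t|_H^2\les_\theta(1+t)^{-2\zeta}\,\fE_1(0),\label{ap-b}\\
&\fE_2(t)\les\fE(0)+\sup_{I\times[0,T]}|\Theta-1|^2.\label{ap-c}
\end{align}
\end{subequations}
\end{proposition}

\begin{proposition}\label{local}
There are $\varepsilon_1,T_*>0$ such that, for data satisfying the compatibility conditions and $\fE_1(0)\le\varepsilon_1^2$, problem \eqref{lag} has a regular solution on $[0,T_*]$ that satisfies \eqref{small}. Any solution with the same data agrees with it for small $t$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th1}]
With $\theta=1/8$, \eqref{ap-a} and \eqref{ap-b} give $\|q\|_\infty^2+\fE_1(t)\le C\fE_1(0)$. Choose $\bar\delta$ with $C\bar\delta\le\varepsilon_1^2$. Then Proposition \ref{local} can be applied successively at the times $0,T_*,2T_*,\dots$. The solution stays regular because $v$ and $v_t$ match at these times. This gives global existence, and uniqueness follows by applying the last assertion of Proposition \ref{local} at an arbitrary initial time.

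By \eqref{taylor} below, $\Theta\to1$ uniformly as $q\to0$. Under \eqref{p3}, the derivative of $\ln(sp'(s))$ with respect to $\ln s$ is bounded on $(0,2\bar\rho(0)]$, so that $|\Theta-1|\les|q|$. The assertions on $\fE$ now follow from \eqref{ap-c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Estimates \eqref{ap-a} and \eqref{ap-b} give \eqref{dec-b}, \eqref{dec-c} and $R\in W^{1,\infty}$, since $u_r=v_x/r_x$ and $|v|\le x\|v_x\|_\infty$. By \eqref{taylor} and \eqref{eq},
\[
i(\varrho)=\int_0^{\bar\rho}\frac{p'(s/J)}{s}\,ds\simeq i(\bar\rho)=\int_x^{\bar R}y\phi\,dy\simeq\bar R-x\simeq R(t)-r,
\]
which is \eqref{dec-a}. As $\bar p$ is bounded,
\begin{equation}\label{trade}
(1+\bar pt)^{-2\zeta}\les\bar p^{-k}(1+t)^{-k}\qquad\text{for }0\le k\le2\zeta.
\end{equation}
Take $k=2-2/\bar\gamma-\theta$. Then $\bar p^{-k/2}$ is integrable by \eqref{integ} below, and $|r-x|\le\int|r_x-1|$ gives \eqref{dec-d}.
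\end{proof}

In the same way, \eqref{dec-b}, \eqref{trade} and \eqref{power} below give
\[
\bar\rho^{\,n}|\rho/\bar\rho-1|^2\le C_{\theta,n,k}(1+t)^{-k}\fE(0)\qquad\text{if }0\le k\le2\zeta\text{ and }\bar\gamma k<n.
\]
The pairs $(n,k)=((3\bar\gamma-2)/2,\ 2\zeta-1)$ and $(2,\ (4-\bar\gamma)/(2\bar\gamma))$ yield the last two rows of \eqref{table}.

Proposition \ref{apriori} is proved in Sections \ref{s-pre}--\ref{s-high}, and Proposition \ref{local} in Section \ref{s-loc}.

\subsection{Preliminaries}\label{s-pre}
With $\Gamma(0)=\bar\gamma$, the function $\Gamma=d\ln p/d\ln s$ is positive and uniformly continuous on $[0,2\bar\rho(0)]$. Hence, as $q\to0$ and uniformly for $0<s\le\bar\rho(0)$,
\begin{equation}\label{taylor}
se^{-q}p'(se^{-q})=(\Gamma(s)+o(1))\,p(s),\qquad p(s)-p(se^{-q})=(\Gamma(s)+o(1))\,p(s)\,q;
\end{equation}
the second formula is the integral of the first. Also $\ln p(s)/\ln s\to\bar\gamma$ as $s\to0$, that is,
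\begin{equation}\label{power}
\bar\rho=\bar p^{\,1/\bar\gamma+o(1)}\qquad\text{as }x\to\bar R.
\end{equation}
Near $\bar R$ we have $dx\simeq|d\bar p|/\bar\rho$ by \eqref{eq}, and therefore
\begin{equation}\label{integ}
\int\bar p^{-b}\,dx<\infty\qquad\text{for }b<1-1/\bar\gamma.
\end{equation}

For $w\in V$ let $Dw=(w_x,w/x)$. Hardy's inequality and the identity $\bar Rw(\bar R)^2=\int(xw^2)_x$ give
\begin{equation}\label{hardy}
\|Dw\|\les\|w_x\|,\qquad \|Dw\|_\infty\les\|w_x\|_\infty,\qquad \|w\|+|w(\bar R)|\les\|xDw\|.
\end{equation}
The average of a function over the ball of radius $x$ is denoted by
\[
\av f(x)=\frac3{x^3}\int_0^xy^2f(y)\,dy=3\int_0^1s^2f(sx)\,ds.
\]
We call $r$ \emph{admissible} if $r(0)=0$ and $\|r_x-1\|_\infty\le\varepsilon_0$. For such $r$,
\begin{equation}\label{recover}
\lambda^3=\av J,\quad r_x=J\lambda^{-2},\qquad\text{so that}\qquad |\lambda-1|\les\av{|q|},\quad |r_x-1|\les|q|+\av{|q|}.
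\end{equation}

\emph{The integrated equation.} For admissible $r$ and $w\in V$, set
\begin{align*}
&\dv w=\frac{w_x}{r_x}+\frac{2w}r=\frac{(r^2w)_x}{x^2J},&&\cV w=\nu\dv w-3\mu\frac wr(\bar R),\\
&G=\bar p-p(\varrho)+g,&&g=\int_x^{\bar R}(\lambda^{-4}-1)|\bar p_y|\,dy.
\end{align*}
Equation \eqref{lag-a} reads $\bar\rho\lambda^{-2}v_t=(\nu\dv v+G)_x$, and $G$ vanishes at $\bar R$. So \eqref{lag-a} and $\mathscr B(\bar R,t)=0$ are together equivalent to
\begin{equation}\label{main}
\cV v+G+\int_x^{\bar R}\bar\rho\lambda^{-2}v_t\,dy=0.
\end{equation}
Note that $\dv v=q_t$ when $v=r_t$. Since $\bar p$ is decreasing, $\av{|q|}^2\le\av{q^2}\le3x^{-3}\bar p^{-1}\|x\bar p^{1/2}q\|^2$. Hence
\begin{equation}\label{g}
|g(x)|\les\|x\bar p^{1/2}q\|\int_x^{\bar R}y^{-3/2}\bar p^{-1/2}|\bar p_y|\,dy\les\bar p^{1/2}(x)\,\|x\bar p^{1/2}q\|,
\end{equation}
where the integral converges at the center because $|\bar p_y|\les y$.

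\begin{lemma}\label{l-visc}
For admissible $r$ and $w\in V$,
\begin{subequations}
\begin{align}
&\|w_x\|_\infty\les\|\cV w\|_\infty,\label{v-a}\\
&\int\cV w\,(r^2w)_x\ge c\|xDw\|^2,\label{v-b}\\
&\int\cV w\,(\lambda^2w)_x\ge c\|w_x\|^2-C|w|_H^2.\label{v-c}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
The quantity $3w/r=\av{J\dv w}/\av J$ is a weighted mean of $\dv w$. Thus $3|w/r|\le\|\dv w\|_\infty$ and $\|\cV w\|_\infty\ge\nu_2\|\dv w\|_\infty$, which gives \eqref{v-a}. By the same formula and the Cauchy-Schwarz inequality, the left side of \eqref{v-b} equals
\begin{align*}
\nu\int x^2J(\dv w)^2-\mu\frac{(\int x^2J\dv w)^2}{\int x^2J}&\ge\nu_2\int x^2J(\dv w)^2\\
&=\nu_2\int\Big(\frac{r^2w_x^2}{r_x}+2r_xw^2\Big)+2\nu_2(rw^2)(\bar R).
\end{align*}
This proves \eqref{v-b}. Next, an integration by parts gives
\[
\int\cV w\,w_x=\nu\int\Big(\frac{w_x^2}{r_x}+\frac{r_xw^2}{r^2}\Big)+(\nu-3\mu)\frac{w^2}r(\bar R).
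\]
Averaging $w(\bar R)^2\le2w(x)^2+2(\bar R-x)\|w_x\|^2$ over $(\bar R-\delta/2,\bar R-\delta/4)$ shows that $w(\bar R)^2\le\delta\|w_x\|^2+C_\delta|w|_H^2$ for small $\delta>0$. Finally,
\begin{equation}\label{mult}
(\lambda^2w)_x=\lambda^2w_x+2\lambda(r_x-\lambda)\,w/x,
\end{equation}
so replacing $w_x$ by $(\lambda^2w)_x$ changes the integral by $O(\varepsilon_0)\|w_x\|^2$. This proves \eqref{v-c}.
\end{proof}

\emph{The weak form.} By \eqref{mult}, $w\mapsto\psi=\lambda^2w$ is close to the identity, and hence an isomorphism of $V$. Multiplying by $\psi_x$, we see that \eqref{main} is equivalent to
\begin{equation}\label{weak}
(v_t,w)_H+a(r;v,w)+\ell(r;w)=0\quad\text{for all }w\in V,
\end{equation}
where $a(r;v,w)=\int\cV v\,\psi_x$ and $\ell(r;w)=\int G\psi_x$. Using \eqref{mult} and the identities
\[
\frac{v\psi}r(\bar R)=\int\Big(\frac{v_x\psi+v\psi_x}{\lambda x}-\frac{r_xv\psi}{\lambda^2x^2}\Big),\qquad
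\int g\psi_x=\int(\lambda^{-4}-1)|\bar p_x|\psi,
\]
we can write
\begin{equation}\label{struct}
a(r;v,w)=\int A(Dr)Dv\cdot Dw,\qquad \ell(r;w)=\int f(x,Dr)\cdot Dw.
\end{equation}
Here the matrix $A$ is a smooth function of $Dr=(r_x,\lambda)$. The vector $f$ is $C^1$ in $Dr$, with bounds uniform in $x$ by \eqref{taylor}.

The next lemma does not assume $r_t=v$, so that it also applies to the linear problem in Section \ref{s-loc}.

\begin{lemma}\label{l-acc}
Let $r(\cdot,t)$ be admissible with $|r_{tx}|\le1$, let $v$ be a regular solution of \eqref{weak}, and put $Y=|v_t|_H^2$. Then
\begin{subequations}
\begin{align}
&\|v_x\|_\infty^2\les Y+\|G\|_\infty^2,\label{y-a}\\
&|(v_{tt},w)_H+a(r;v_t,w)|\les\int|Dr_t|(1+|Dv|)|Dw|,\qquad w\in V,\label{y-b}\\
&Y'\les Y+\|r_{tx}\|_\infty^2(1+\|v_x\|_\infty^2),\label{y-c}
\end{align}
\end{subequations}
the first for every $t$ and the others for almost every $t$.
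\end{lemma}

\begin{proof}
Since $v\in C([0,T];V)$ and $v_t\in C([0,T];H)$, equation \eqref{main} holds for every $t$, and \eqref{v-a} gives \eqref{y-a}. Differentiating \eqref{weak} in $t$ and using \eqref{struct} gives \eqref{y-b}. Taking $w=v_t$ and using \eqref{v-c} and \eqref{hardy} gives \eqref{y-c}.
\end{proof}

\subsection{Lower-order estimates}\label{s-low}
Let $dm=\frac13x^3|\bar p_x|\,dx$. By Fubini's theorem, for bounded functions $\eta$ and $\chi$,
\begin{equation}\label{fubini}
\int\eta\av\chi\,dm=\int x^2\chi(x)\Big(\int_x^{\bar R}\eta|\bar p_y|\,dy\Big)dx.
\end{equation}
We regard $G$ as a function of $J$ through $\lambda^3=\av J$, and define
\begin{align*}
&\Pi(J)=\int x^2G\,(J-1)\,dx,\\
&U(J)=\int x^2\int_1^J\big(\bar p-p(\bar\rho/z)\big)\,dz\,dx+\int\!\!\int_1^{\av J}(z^{-4/3}-1)\,dz\,dm.
\end{align*}
By \eqref{fubini}, the derivative of the potential energy $U$ in the direction $\chi$ is $\int x^2G\chi$.

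\begin{lemma}\label{l-coer}
If $\|J-1\|_\infty$ is small, then $\Pi(J)\simeq U(J)\simeq\int x^2\bar pq^2$.
\end{lemma}

\begin{proof}
Put $j=J-1$ and $\bar\Gamma=\Gamma(\bar\rho)$. By \eqref{fubini}, $\int\av j^2dm\le\int\av{j^2}dm=\int x^2\bar pj^2$. So \eqref{taylor} and \eqref{fubini} give
\[
\Pi(J)=\int\Big(\av{\bar\Gamma j^2}-\frac43\av j^2\Big)dm+o(1)\int x^2\bar pj^2\qquad\text{as }\|j\|_\infty\to0.
\]
The upper bound for $\Pi$ follows. Since $\av j^2\le\av{\bar\Gamma^{-1}}\av{\bar\Gamma j^2}$, the first term on the right is at least
\[
\int\eta\av{\bar\Gamma j^2}\,dm=\int x^2\bar\Gamma j^2\Big(\int_x^{\bar R}\eta|\bar p_y|\,dy\Big)dx,\qquad \eta=1-\frac43\av{\bar\Gamma^{-1}}.
\]
By \eqref{p2}, the continuous function $\eta$ is nonnegative and $\eta(\bar R)>0$. Thus $\eta\ge c$ on some interval $[x_0,\bar R]$, and the inner integral is at least $c\,\bar p(\max\{x,x_0\})\gtrsim\bar p(x)$. This proves the claim for $\Pi$. The claim for $U$ follows from $U(J)=\int_0^1s^{-1}\Pi(1+sj)\,ds$.
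\end{proof}

From now until the end of Section \ref{s-high}, $v$ is as in Proposition \ref{apriori}. Set
\[
\cE=\int x^2\big(\bar\rho v^2+\bar\rho v_t^2+\bar pq^2\big),\qquad \cD=\|xDv\|^2+\|xDv_t\|^2.
\]

\begin{lemma}\label{l-en}
There are absolutely continuous functions $E\simeq\cE$ and $L\simeq\cE+\|xq\|^2$ on $[0,T]$ such that
\[
E'\le-c\cD,\qquad L'\le-3E.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Take $w=x^2v$ in \eqref{weak} and $w=x^2v_t$ in \eqref{y-b}. Since $(r^2v)_x=x^2J_t$ and $|D(x^2v_t)|\les x^2|Dv_t|$, it follows from \eqref{v-b} and \eqref{small} that
\[
\frac d{dt}\Big(\frac12|xv|_H^2+U\Big)+c\|xDv\|^2\le0,\qquad
\frac d{dt}|xv_t|_H^2+c\|xDv_t\|^2\le C\|xDv\|^2.
\]
We let $E$ be $\frac12|xv|_H^2+U$ plus a small multiple of $|xv_t|_H^2$. Then $E'\le-c\cD$, and $E\simeq\cE$ by Lemma \ref{l-coer}.

\emph{Step 2.} Multiply \eqref{main} by $x^2(J-1)=\psi_x$, where now $\psi=(r^3-x^3)/3$. As $\dv v=J_t/J$ and $3v/r=\av J_t/\av J$, we obtain
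\begin{equation}\label{virial}
\frac d{dt}\Big(B+\int\bar\rho\lambda^{-2}v\psi\Big)+\Pi=\int x^2\bar\rho v^2\Big(1-\frac{2\psi}{r^3}\Big)\les\cD,
\end{equation}
where
\[
B=\frac{\bar R^3}3\Big(\nu\av{\Lambda(J)}-\mu\Lambda(\av J)\Big)\Big|_{x=\bar R},\qquad \Lambda(z)=z-1-\ln z.
\]
The function $\Lambda$ is convex and nonnegative, and $\nu>\mu$. So Jensen's inequality gives $B\simeq\int x^2\Lambda(J)\simeq\|xq\|^2$. Also $|\psi|\les x\|xq\|$, whence $|\int\bar\rho\lambda^{-2}v\psi|\les\cE^{1/2}\|xq\|$. Adding a large multiple of $E$ to the quantity differentiated in \eqref{virial}, we get $L\simeq\cE+\|xq\|^2$ with $L'\le-\Pi-\cD\le-cE$. It remains to multiply $L$ by a constant.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{l-key}
Estimate \eqref{ap-a} holds, and
\begin{equation}\label{A}
\cA:=\fE_1(0)+\sup_{[0,T]}(1+t)^{2\zeta}\cE+\int_0^T(1+t)^{2\zeta}\cD\,dt\les_\theta\fE_1(0).
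\end{equation}
\end{lemma}

\begin{proof}
Let $N=\sup_{[0,T]}\|q\|_\infty^2$ and $b=2\zeta-1$, so that $0<b<1-1/\bar\gamma$. Both $N$ and $\cA$ are finite.

\emph{Step 1.} We show that for every $\delta>0$,
\begin{equation}\label{step1}
\cA\le C_{\theta,\delta}\,\fE_1(0)+\delta N.
\end{equation}
Let $\tau=t+\tau_0$ with $\tau_0\ge1$. Since $b<1$, Lemma \ref{l-en} gives
\[
\frac d{dt}\big(\tau^bL+\tau^{1+b}E\big)+c\tau^{1+b}\cD\le\tau^{b-1}(L-\tau E).
\]
Choose constants $c_1$ and $K$ with $E\ge2c_1\cE$ and $L\le c_1K(\cE+\|xq\|^2)$. If $\tau_0\ge K$, then
\[
L-\tau E\le c_1\big(K\|xq\|^2-\tau\cE\big)\le c_1\int x^2q^2(K-\tau\bar p)\les N\,\big|\{x\in I:\tau\bar p(x)<K\}\big|.
\]
We integrate in time and exchange the order of integration. As $L(0)+E(0)\les\fE_1(0)$, the result is
\[
\cA\les\tau_0^{1+b}\,\fE_1(0)+\frac Nb\int_{\{\bar p<K/\tau_0\}}\Big(\frac K{\bar p}\Big)^bdx,
\]
with an implied constant independent of $\tau_0$. By \eqref{integ}, the last integral tends to zero as $\tau_0\to\infty$. This proves \eqref{step1}.

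\emph{Step 2.} We show that
\begin{equation}\label{step2}
q^2(x,t)\les_\theta(1+\bar p(x)t)^{-2\zeta}\cA.
\end{equation}
By \eqref{taylor}, $\bar p-p(\varrho)=h\bar pq$ with $h\simeq1$. So \eqref{main} is the ordinary differential equation
\[
\nu q_t+h\bar pq=3\mu\frac vr(\bar R,t)-g-\int_x^{\bar R}\bar\rho\lambda^{-2}v_t\,dy.
\]
By \eqref{hardy} and \eqref{g}, the right side is $O\big((\bar p\,\cE+\cD)^{1/2}\big)$ on all of $I$. Fix $x$ and put $\kappa=c\,\bar p(x)$, with $c$ so small that $\kappa\le\min\{1,h\bar p/\nu\}$. Duhamel's formula and the Cauchy-Schwarz inequality give
\[
q^2\les e^{-\kappa t}\fE_1(0)+\int_0^te^{-\kappa(t-s)}(1+s)^{2\zeta}(\kappa\cE+\cD)\,ds\ \int_0^te^{-\kappa(t-s)}(1+s)^{-2\zeta}\,ds.
\]
The first integral is at most $\cA$. We split the second at $t/2$. Since $2\zeta>1$ and $\kappa\le1$, it is bounded by $C_\theta$ times
\[
e^{-\kappa t/2}+\frac{\min\{t,\kappa^{-1}\}}{(1+t)^{2\zeta}}\les e^{-\kappa t/2}+\frac{(1+t)^{1-2\zeta}}{1+\kappa t}\les(1+\kappa t)^{-2\zeta}.
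\]
This proves \eqref{step2}.

In particular $N\le C_\theta\cA$, and \eqref{step1} with $\delta=1/(2C_\theta)$ gives \eqref{A}. Because $\bar p$ is decreasing, the bound \eqref{step2} also holds for $\av{|q|}^2$. So \eqref{ap-a} follows from \eqref{recover}.
\end{proof}

\subsection{Higher-order estimates}\label{s-high}
The following lemma completes the proof of Proposition \ref{apriori}.

\begin{lemma}\label{l-high}
Estimates \eqref{ap-b} and \eqref{ap-c} hold.
\end{lemma}

\begin{proof}
\emph{Step 1.} By \eqref{g}, Lemma \ref{l-key} and \eqref{trade} with $k=2\zeta<2$,
\[
\|G\|_\infty^2\les\|\bar pq\|_\infty^2+\cE\les_\theta(1+t)^{-2\zeta}\fE_1(0).
\]
Since $Y\les\cD$, it follows from \eqref{y-a}, \eqref{y-c} and \eqref{small} that $Y'+Y\les\cD+\|G\|_\infty^2$. Using $(1+t)^{2\zeta}\les(1+s)^{2\zeta}e^{(t-s)/2}$ for $s\le t$, and then \eqref{A}, we get
\[
(1+t)^{2\zeta}Y(t)\les Y(0)+\int_0^te^{-(t-s)/2}(1+s)^{2\zeta}\big(\cD+\|G\|_\infty^2\big)\,ds\les_\theta\fE_1(0).
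\]
Together with \eqref{y-a}, this proves \eqref{ap-b}.

\emph{Step 2.} To prove \eqref{ap-c} we may assume $\fE_2(0)<\infty$. Let $\omega=\bar\rho^{-1/2}\bar p$, which is decreasing in $x$ by \eqref{p2}. We have
\[
q_x=\frac{2\lambda_x}\lambda+\frac{r_{xx}}{r_x},\qquad \lambda^2\lambda_x=\int_0^1s^3(Jq_x)(sx)\,ds,
\]
the second by \eqref{recover}. Since $\omega(x)\le\omega(sx)$, Minkowski's inequality gives $\|\omega\lambda_x\|\les\|\omega q_x\|$. Hence
\begin{equation}\label{E2}
\fE_2\simeq\|\omega q_x\|^2.
\end{equation}
Equation \eqref{main} has the form $\nu q_t=p(\bar\rho e^{-q})+F$ with $F\in L^\infty(0,T;H^1(I))$, and $p(\bar\rho(x)e^{-q})$ is $C^1$ in $(x,q)$ for $x<\bar R$. Gronwall's inequality for difference quotients in $x$ shows that $q,q_t\in L^\infty(0,T;H^1(0,\bar R-l))$ for each $l\in(0,\bar R)$. We may therefore write \eqref{lag-a} as
\[
\nu q_{xt}+\varrho p'(\varrho)q_x=\bar\rho\lambda^{-2}v_t+(1-\lambda^{-4})\bar p_x+(\Theta-1)\bar p_x.
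\]
Its solution is $q_x=Q_1+Q_2$, where $Q_1$ comes from the initial value and the first two terms on the right, and
\begin{equation}\label{Q2}
Q_2=\frac{\bar p_x}\nu\int_0^t\exp\Big(-\frac1\nu\int_s^t\varrho p'(\varrho)\,d\tau\Big)(\Theta-1)\,ds.
\end{equation}
Recall that $\varrho p'(\varrho)\simeq\bar p$ and $|\bar p_x|\les\bar\rho$. Using \eqref{ap-a} with $\theta=1/8$, we find
\[
|Q_1|\les|q_x(x,0)|+\bar\rho\int_0^t|v_t|\,ds+\frac{\bar\rho}{\bar p}\,\fE_1(0)^{1/2},\qquad
|Q_2|\les\frac{\bar\rho}{\bar p}\,\sup|\Theta-1|.
\]
Moreover $\int_0^T\|v_t\|\,dt\le\int_0^T\cD^{1/2}dt\les\fE_1(0)^{1/2}$, by \eqref{A} and $2\zeta>1$. Consequently,
\begin{equation}\label{Q1}
\|\omega Q_1\|^2\les\fE(0),\qquad \|\omega Q_2\|\les\sup|\Theta-1|,
\end{equation}
and \eqref{ap-c} follows from \eqref{E2}.
\end{proof}

\subsection{Local existence}\label{s-loc}
We use the following theorem of J.-L. Lions \cite[Chapter XVIII]{DL}. Let $a(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $V$, measurable in $t$, with $a(t;w,w)\ge c\|w\|_V^2-C|w|_H^2$. For $v_0\in H$ and $\ell\in L^2(0,T;V^*)$, there is a unique $v\in\cW$ with $v(0)=v_0$ and $(v_t,w)_H+a(t;v,w)+\ell(t;w)=0$ for all $w\in V$. Its norm in $\cW$ is at most a constant times $|v_0|_H+\|\ell\|_{L^2(0,T;V^*)}$, where for $T\le1$ the constant depends only on the bounds for $a$.

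\begin{proof}[Proof of Proposition \ref{local}]
Let $\varepsilon_1,T\le\varepsilon_0/2$, and let $X=\{\hat v\in L^2(0,T;V):|\hat v_x|\le1\}$, a closed subset of $L^2(0,T;V)$. For $\hat v\in X$ the function $r=r_0+\int_0^t\hat v\,ds$ is admissible. By \eqref{v-c}, \eqref{struct} and Lions' theorem, the linear problem \eqref{weak} with $v(0)=v_0$ has a unique solution $v\in\cW$. We show that $\hat v\mapsto v$ is a contraction of $X$.

\emph{Step 1: $v$ is regular.} The compatibility conditions say that \eqref{weak} holds at $t=0$ with $v_t$ replaced by some $v_1$, $|v_1|_H\le\varepsilon_1$. By \eqref{struct}, $a$ and $\ell$ are Lipschitz in $t$ in the operator norm. Thus $z=v-v_0$ satisfies
\[
(z_t,w)_H+a(r;z,w)=(v_1,w)_H+O(t\|w_x\|),\qquad z(0)=0.
\]
Taking $w=z$ gives $\frac d{dt}|z|_H^2\les|z|_H^2+|z|_H+t^2$, and hence $|z(t)|_H\les t$. The quotients $(v(\cdot+\sigma)-v)/\sigma$ therefore solve problems of Lions' type with initial values bounded in $H$ and right sides bounded in $L^2(0,T-\sigma;V^*)$. Letting $\sigma\to0$, we conclude that $v_t\in\cW$. By continuity in \eqref{weak}, $v_t(0)=v_1$.

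\emph{Step 2: $v\in X$.} We have $\|G\|_\infty\les\|r_x-1\|_\infty\le\varepsilon_1+T$. Lemma \ref{l-acc} gives $Y'\les1+Y$, and then $Y+\|v_x\|_\infty^2\les\varepsilon_1^2+T$. So $\|v_x\|_\infty\le1$ if $\varepsilon_1$ and $T$ are small.

\emph{Step 3: contraction.} Let $\tilde v\in\cW$ solve \eqref{weak} for another admissible $\tilde r$, with the same initial data, and put $z=\tilde v-v$. By \eqref{struct} and $|v_x|\le1$,
\[
|(z_t,w)_H+a(\tilde r;z,w)|\les\|\tilde r_x-r_x\|\,\|w_x\|,\qquad z(0)=0.
\]
Lions' estimate gives
\[
\|\tilde v-v\|_{L^2(0,T;V)}\les\|\tilde r-r\|_{L^2(0,T;V)}\le T\|\tilde r_t-r_t\|_{L^2(0,T;V)}.
\]
For a small $T=T_*$ the map is thus a contraction, and its fixed point is the required solution. Any other solution is admissible for small $t$, so the same inequality proves the uniqueness assertion.
\end{proof}

\subsection{The role of condition \eqref{p3}}\label{s-ex}
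The following example is not part of the proof of the theorems. It explains why \eqref{lin} carries an additional hypothesis.

\begin{proposition}
Let $p(0)=0$ and $p'(s)=s\big(5+\frac s{1+s}\sin s^{-5}\big)$. Then \eqref{p1} and \eqref{p2} hold, but \eqref{lin} fails for every choice of $\bar\delta$ and $C$.
\end{proposition}

\begin{proof}
Since $4s\le p'(s)\le6s$ and $p'(s)/s\to5$ as $s\to0$, conditions \eqref{p1} and \eqref{p2} hold with $\bar\gamma=2$. For small $\alpha>0$ take $r_0=e^{\alpha/3}x$. Then $q(\cdot,0)=\alpha$, and $\rho_0(r)=e^{-\alpha}\bar\rho(e^{-\alpha/3}r)$ satisfies \eqref{ini}. Define $v_0\in V$ by
\[
\nu\dv v_0=-G-\mu\nu_2^{-1}\av G(\bar R),
\]
with $\dv$ and $G$ computed from $r_0$. Then $\cV v_0+G=0$. So the compatibility conditions hold, $v_t(\cdot,0)=0$, and $\fE(0)\simeq\alpha^2$ by \eqref{v-a}.

By Theorem \ref{th1}, $|q_t|\les\alpha$. Hence $\alpha/2\le q\le2\alpha$ on a time interval $[0,t_0]$ independent of $\alpha$. Put $P(s)=1+sp''(s)/p'(s)$. For fixed $x$ we have $\Theta-1=-(P(\bar\rho)+o(1))q$ as $\alpha\to0$, uniformly on $[0,t_0]$. By \eqref{Q2} and Fatou's lemma,
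\[
\liminf_{\alpha\to0}\alpha^{-2}\|\omega Q_2(\cdot,t_0)\|^2\gtrsim\int\omega^2\bar p_x^2P(\bar\rho)^2\,dx\gtrsim\int_0^{\bar\rho(\bar R/2)}s^5P(s)^2\,ds.
\]
The last integral diverges, because $|P(s)|\ge c\,s^{-4}|\cos s^{-5}|-C$ for small $s$. In view of \eqref{E2} and \eqref{Q1}, $\fE(t_0)/\fE(0)\to\infty$ as $\alpha\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} J. F. G. Auchmuty and R. Beals, Variational solutions of some nonlinear free boundary problems, \emph{Arch. Rational Mech. Anal.} 43 (1971), 255--271.

\bibitem{CDWZ} J. A. Carrillo, R. Duan, A. Wr\'oblewska-Kami\'nska and J. Zhang, Asymptotic stability of steady states for the compressible Navier-Stokes-Riesz system in the presence of vacuum, arXiv:2601.01161.

\bibitem{Ch} S. Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{CLW} M. Cheng, Z. Lin and Y. Wang, Turning point principle for the stability of viscous gaseous stars, arXiv:2301.07328.

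\bibitem{DL} R. Dautray and J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology, Vol. 5: Evolution Problems I}, Springer, 1992.

\bibitem{DZ} B. Ducomet and A. Zlotnik, Stabilization and stability for the spherically symmetric Navier-Stokes-Poisson system, \emph{Appl. Math. Lett.} 18 (2005), 1190--1198.

\bibitem{Ja} J. Jang, Local well-posedness of dynamics of viscous gaseous stars, \emph{Arch. Ration. Mech. Anal.} 195 (2010), 797--863.

\bibitem{JT} J. Jang and I. Tice, Instability theory of the Navier-Stokes-Poisson equations, \emph{Anal. PDE} 6 (2013), 1121--1181.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977), 273--282.

\bibitem{LY} E. H. Lieb and H.-T. Yau, The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics, \emph{Comm. Math. Phys.} 112 (1987), 147--174.

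\bibitem{LS} T. Luo and J. Smoller, Nonlinear dynamical stability of Newtonian rotating and non-rotating white dwarfs and rotating supermassive stars, \emph{Comm. Math. Phys.} 284 (2008), 425--457.

\bibitem{LWZ} T. Luo, Y.-L. Wang and H. Zeng, Nonlinear asymptotic stability of gravitational hydrostatic equilibrium for viscous white dwarfs with symmetric perturbations, \emph{Calc. Var. Partial Differential Equations} 63 (2024), Paper No. 218. All statements and numbers quoted here refer to the arXiv version of January 2022.

\bibitem{LXZ} T. Luo, Z. Xin and H. Zeng, On nonlinear asymptotic stability of the Lane-Emden solutions for the viscous gaseous star problem, \emph{Adv. Math.} 291 (2016), 90--182.

\bibitem{Re} G. Rein, Non-linear stability of gaseous stars, \emph{Arch. Ration. Mech. Anal.} 168 (2003), 115--130.

\bibitem{Sc} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations, \emph{Arch. Rational Mech. Anal.} 88 (1985), 209--222.

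\end{thebibliography}

\end{document}
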